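\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

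\title[Coulomb branches and nilpotent orbits]{Coulomb branches, nilpotent orbits,\\ and small coweights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all good quiver gauge theories whose Coulomb branch is the affinization of a cover of a nilpotent orbit. Loops and multiple arrows are allowed. Up to products, they are the Dynkin quivers attached to small coweights, one family with a loop, and two sporadic quivers. As a result we obtain the complete list of nilpotent orbits that have a simply-laced unitary magnetic quiver. For such quivers, this settles a problem raised by Hanany and Kalveks.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $Q$ be a finite quiver with vertex set $I$, possibly with loops and multiple arrows, and let $v\in\Z_{>0}^I$. Put
\[
G=\Big(\prod_{i\in I}GL_{v_i}\Big)\big/\C^\times,\qquad N=\bigoplus_{i\to j}\Hom(\C^{v_i},\C^{v_j}).
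\]
To these data Braverman, Finkelberg and Nakajima \cite{bfn} attach a normal affine Poisson variety $X=X(Q,v)$, the \emph{Coulomb branch}, whose coordinate ring is graded by $\frac12\Z$. Framed quivers are included, since a framing amounts to an extra vertex of dimension $1$. Recall that $(Q,v)$ is \emph{good} if every nonconstant homogeneous function on $X$ has degree at least $1$. In that case $\ff=\C[X]_1$ is a finite-dimensional Lie algebra, the symmetry algebra of $X$, and there is a moment map $\mu:X\to\ff^*$.

Many nilpotent orbit closures arise in this way; the quiver is then called a \emph{unitary magnetic quiver} for the orbit. This happens for all orbits in type $A$, and for the minimal orbits in types $D$ and $E$ (see \cite{chz,bfn2}). Hanany and Kalveks \cite{hk1,hk2} found quivers for the orbits of height $2$, and raised the problem of identifying the quivers whose Coulomb branches are nilpotent orbit closures \cite[\S2.1]{hk2}. Outside type $A$, only scattered examples of greater height are known. They include the subregular orbit of $G_2$ \cite{cfhm}, an orbit of $\fso_7$ found by Hanany, Kalveks and Kumaran \cite{hkk}, and those that come from the work of Achar and Henderson \cite{ah} on affine Schubert varieties. To our knowledge there has been no way to tell whether further examples exist. In this paper we find them all.

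We call $X$ a \emph{nilpotent cover} if $\C[X]$ is isomorphic, as a graded Poisson algebra, to the ring of regular functions on a connected cover of a nilpotent orbit in a semisimple Lie algebra. If $Q$ is disconnected by removing a vertex of dimension $1$, then $X$ is a product of smaller Coulomb branches, and it is a nilpotent cover exactly when the factors are (Lemma~\ref{lem:blocks}). We say that $(Q,v)$ is \emph{indecomposable} if there is no such vertex. The orientation of $Q$ does not affect $X$, and neither do loops at vertices of dimension $1$, so we discard such loops.

Consider a Dynkin diagram of type $A$, $D$ or $E$, with highest root $\theta$, and identify roots with coroots. Let $\lambda=\sum v_i\alpha_i$ be a nonzero dominant element of the root lattice. It is \emph{small} if $\lambda\not\geq2\theta$. Let $Q(\lambda)$ be the Dynkin diagram with dimensions $v_i$, together with a vertex $\infty$ of dimension $1$ joined to each $i$ by $(\lambda,\alpha_i)$ edges. Our main result is the following.

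\begin{thm}\label{thm:main}
Let $(Q,v)$ be good and indecomposable, with $\sum v_i\geq2$. Then $X(Q,v)$ is a nilpotent cover if and only if $(Q,v)$ is one of the following.
\begin{enumerate}
\item[(a)] $Q(\lambda)$, where $\lambda$ is small.
\item[(b)] The quiver below, with $n-1\geq1$ vertices of dimension $2$:
\[
\xymatrix@R=2pt@C=20pt{1\ar@{-}[dr]\\ &2\ar@{-}[r]&\cdots\ar@{-}[r]&2\ar@{-}@(ur,dr)\\ 1\ar@{-}[ur]}
\]
\item[(c)] The quiver $\xymatrix@C=20pt{1\ar@{-}[r]&2\ar@{-}[r]&3\ar@{-}@(ur,dr)}$
\item[(d)] The quiver $\xymatrix@C=20pt{1\ar@{-}[r]&2\ar@{-}[r]&3\ar@{=}[r]&2}$
\end{enumerate}
In cases \textup{(b)}, \textup{(c)} and \textup{(d)}, the moment map is the normalization of the closure of the orbit $[3\,1^{2n-2}]$ in $\fso_{2n+1}$, the subregular orbit in $G_2$, and the orbit $[3^2\,1]$ in $\fso_7$, respectively.
\end{thm}

For the quivers $Q(\lambda)$, the theorem follows from \cite{ah} and \cite{bfn2}. Quivers (b) and (c) are instances of discrete gauging \cite{cfhm,hz,bhm}. Quiver (d) comes from \cite[\S6]{hkk}, and we give a proof of the identification proposed there. The main new assertion is that nothing else occurs. This cannot be read off from the balanced vertices, because $\ff$ may be larger than they predict (see \cite{gh}), as it is in case (d).

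Let us say that a good quiver \emph{realizes} a nilpotent orbit $\cO$ in a simple Lie algebra $\fg$ if $\ff\cong\fg$ and $\mu$ is the normalization of $\overline\cO$.

\begin{thm}\label{thm:orbits}
A nonzero nilpotent orbit in a simple Lie algebra is realized by a good quiver if and only if it appears in the middle column of Table~\ref{tab:orbits}.
\end{thm}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\fg&\mu\text{ has degree }1&\mu\text{ has degree }2\\
\hline
A_n&\text{all nonzero orbits}&\\
\hline
B_n\ (n\geq2)&[3\,1^{2n-2}];\quad [3^2\,1]\text{ if }n=3&\\
\hline
C_n\ (n\geq3)&\text{none}&\\
\hline
D_n\ (n\geq4)&[2^{2j}1^{2n-4j}]\ (1\leq j\leq\frac n2);\quad[3\,1^{2n-3}];&[3^22^{2j-2}1^{2n-4j-2}]\\
&[3^22^{n-3}]\text{ if $n$ is odd}&(1\leq j\leq\frac{n-2}2)\\
\hline
E_6&A_1,\ 2A_1,\ A_2+A_1,\ 2A_2&A_2\\
\hline
E_7&A_1,\ 2A_1,\ (3A_1)''&A_2,\ A_2+A_1\\
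\hline
E_8&A_1,\ 2A_1&A_2,\ A_2+A_1\\
\hline
F_4&\text{none}&\\
\hline
G_2&G_2(a_1)&
\end{array}
\]
\caption{Orbits whose closure is the image of the moment map of an indecomposable good quiver. Both very even orbits $[2^n]$ occur.}\label{tab:orbits}
\end{table}

All our quivers are ordinary ones, as in \cite{bfn}. The physics literature also uses quivers with non-simply-laced edges, which account for the orbits of height $2$ in types $B$, $C$, $F_4$ and $G_2$, and quivers with orthogonal and symplectic gauge groups. We prove nothing about those.

The method is to describe $\ff$ by the dimension vectors that cut the quiver minimally, and then to degenerate the moment map. If the image of $\mu$ is nilpotent, so are all its limits. Letting eigenvalues collide turns this into a combinatorial condition, which for $Q(\lambda)$ says that $\lambda\not\geq2\theta$ and which can be analysed for every quiver.

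Section~\ref{sect:not} sets up notation and collects what we need about Coulomb branches. In Section~\ref{sect:reduce} we derive the combinatorial conditions, state their solution (Proposition~\ref{prop:class}), and deduce Theorem~\ref{thm:main}. The proof of Proposition~\ref{prop:class} splits into two cases, which occupy Sections~\ref{sect:real} and~\ref{sect:isotropic}. Section~\ref{sect:conseq} contains the proof of Theorem~\ref{thm:orbits} and a consequence for heights.

\section{Notation and preliminaries}
\label{sect:not}

\subsection{Cuts}

Let $(\alpha_i)$ be the standard basis of $\Z^I$. If there are $g_i$ loops at $i$ and $a_{ij}$ edges between $i\neq j$, put $(\alpha_i,\alpha_i)=2-2g_i$ and $(\alpha_i,\alpha_j)=-a_{ij}$. This is an even form. We order $\Z^I$ coordinatewise, write $\wedge$ and $\vee$ for minimum and maximum, and put $|\gamma|=\sum\gamma_i$. The restriction of $\gamma$ to $K\subset I$ is denoted $\gamma_K$. Define
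\[
D(\gamma)=-(\gamma,v-\gamma)=(\gamma,\gamma)-(\gamma,v).
\]
Then $D(v-\gamma)=D(\gamma)$ and
\begin{equation}\label{eqn:add}
D(\gamma+\gamma')=D(\gamma)+D(\gamma')+2(\gamma,\gamma').
\end{equation}
As we recall below, $(Q,v)$ is good if and only if $D(\gamma)\geq2$ whenever $0<\gamma<v$. We assume this from now on; in particular, $Q$ is connected. Put
\[
R=\{\gamma\mid 0<\gamma<v,\ D(\gamma)=2\}.
\]
By \eqref{eqn:add}, every element of $R$ has connected support. The next lemma is the usual uncrossing argument for minimum cuts.

\begin{lem}\label{lem:uncross}
For any $v'\in\Z^I$, the function $D'(\gamma)=-(\gamma,v'-\gamma)$ satisfies
\[
D'(\gamma\wedge\gamma')+D'(\gamma\vee\gamma')\leq D'(\gamma)+D'(\gamma').
\]
In particular, if $\gamma,\gamma'\in R$, $\gamma\wedge\gamma'\neq0$ and $\gamma\vee\gamma'\neq v$, then $\gamma\wedge\gamma'\in R$.
\end{lem}
\begin{proof}
The left side minus the right side is $2(\gamma-\gamma\wedge\gamma',\gamma'-\gamma\wedge\gamma')$. The two arguments are nonnegative with disjoint supports, so this is at most $0$.
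\end{proof}

Suppose that $K\subset I$ spans a disjoint union of Dynkin diagrams, and write $\|\cdot\|$ for the norm on $\Q K$. If $y\geq0$ is supported outside $K$, let $\bar y\in\Q K$ be the dominant weight with $(\bar y,\alpha_k)=-(y,\alpha_k)$ for all $k\in K$. For two such vectors $y,y'$ and any $s\in\Z K$, expanding gives
\begin{equation}\label{eqn:split}
-(y+s,\ y'+\bar y+\bar y'-s)=-(y,y')+(\bar y,\bar y')+\|\bar y-s\|^2.
\end{equation}

We will use the following standard facts about a connected Dynkin diagram, whose fundamental weights are denoted $\varpi_i$. A nonzero dominant weight has positive coefficients in the simple roots, and it is at least $\theta$ if it lies in the root lattice. Each coset of the root lattice contains a unique dominant weight of minimal norm, which lies below every dominant weight in the coset. If this weight is nonzero, it is called \emph{minuscule}. The minuscule weights are the $\varpi_i$ with $\theta_i=1$.

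\subsection{Coulomb branches}

Let $E=\{(i,a)\mid i\in I,\ 1\leq a\leq v_i\}$. A subset $S\subset E$ has a dimension vector $\dim S\in\N^I$ and an indicator function $1_S$. The Cartan subalgebra of $G$ is $\ft=\C^E/\C1_E$, with coordinates $w_e$ defined up to a common translation. The coweight lattice is $\Lambda=\Z^E/\Z1_E$, the Weyl group is $W=\prod\fS_{v_i}$, and the dual torus is $T^\vee=\{(u_e)\in(\C^\times)^E\mid\prod u_e=1\}$. Put $u^S=\prod_{e\in S}u_e$ and
\[
\Delta(\lambda)=\frac12\sum_{m\in\Z}D(\dim\{e\mid\lambda_e>m\})\qquad(\lambda\in\Lambda).
\]
The following facts are proved in \cite[\S\S2, 3, 5, 6]{bfn}.

\begin{enumerate}
\item[(C1)] $\C[X]$ is a finitely generated normal domain of dimension $2(|v|-1)$. Its Poisson bracket has degree $-1$. There is a second grading by $\pi_1(G)=\Z^I/\Z v$, which the bracket preserves.

\item[(C2)] $\C[X]$ is filtered by the dominant coweights, and the associated graded ring is $\bigoplus_\lambda\C[\ft]^{W_\lambda}[\cR_\lambda]$. Linear functions on $\ft$ have degree $1$, and $[\cR_\lambda]$ has degree $\Delta(\lambda)$. If no weight of $N$ takes opposite signs on $\lambda$ and $\lambda'$, then $[\cR_\lambda][\cR_{\lambda'}]=[\cR_{\lambda+\lambda'}]$.

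\item[(C3)] Let $\ft^\circ\subset\ft$ be the locus where the $w_e$ are distinct. There is a Poisson embedding $\C[X]\subset\C[\ft^\circ\times T^\vee]^W$ that induces an isomorphism of fraction fields. Here the $w_e$ commute, the $u_e$ commute, and $\{w,u^\lambda\}=w(\lambda)u^\lambda$ for $w\in\ft^*$. Up to sign, the class $[\cR_\lambda]$ for $\lambda=1_S$ with $\dim S=\gamma$ is represented by the monopole operator
\begin{equation}\label{eqn:mono}
M_\gamma=\sum_{\dim S=\gamma}\varphi_Su^S,\qquad
\varphi_S=\frac{\prod_{i\to j}\prod_{(i,a)\in S,\ (j,b)\notin S}(w_{i,a}-w_{j,b})}{\prod_i\prod_{(i,a)\in S,\ (i,b)\notin S}(w_{i,a}-w_{i,b})}.
\end{equation}
Its class in $\pi_1(G)$ is $\gamma$. The multiples of $[\cR_\lambda]$ by polynomials are represented by the \emph{dressed} operators $\sum f_S\varphi_Su^S$, where $S\mapsto f_S\in\C[\ft]$ is $W$-equivariant.
\end{enumerate}

The criterion for goodness stated above follows from (C2). Since every dominant coweight is a sum of coweights $1_S$ over a nested family of sets, (C2) also shows that $\C[X]$ is generated by $\C[\ft]^W$ and the dressed operators (compare \cite{weekes}). Finally, it gives
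\begin{equation}\label{eqn:f}
\ff=\fz\oplus\bigoplus_{\gamma\in R}\C M_\gamma,\qquad\fz=(\ft^*)^W.
\end{equation}
The abelian subalgebra $\fz$ is dual to $\C^I/\C v$, and it acts on $M_\gamma$ by the image of $\gamma$ in that space.

\begin{lem}\label{lem:dense}
The variety $X$ is a nilpotent cover if and only if the group of some semisimple subalgebra of $\ff$ has a dense orbit on $X$. In that case $\ff$ is semisimple, $\C[X]^\ff=\C$, and $\mu(X)$ lies in the nilpotent cone.
\end{lem}
\begin{proof}
Let $U$ be such a dense orbit. It is symplectic by (C3), so its moment map is a covering of a coadjoint orbit $\cO$. The closure of $\cO$ is a cone, so $\cO$ is nilpotent. The boundary of $\cO$ has codimension at least $2$, so $\C[U]$ is integral over $\C[\overline\cO]$. As $X$ is normal, $\C[X]=\C[U]$. The gradings agree because they agree on $\C[\overline\cO]$. The converse is clear.

The semisimplicity of $\ff$ is a theorem of Brylinski and Kostant \cite[Theorem~1]{bk}. Since there is a dense orbit, invariant functions are constant, and so the invariant polynomials on $\ff^*$ of positive degree vanish on $\mu(X)$.
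\end{proof}

\begin{lem}\label{lem:blocks}
Suppose that $v_k=1$ and that $I\smallsetminus\{k\}=I_1\sqcup I_2$, with no edges between $I_1$ and $I_2$. Then the quivers on $I_1\cup\{k\}$ and $I_2\cup\{k\}$ are good, and $X$ is the product of their Coulomb branches. It is a nilpotent cover if and only if both factors are.
\end{lem}
\begin{proof}
We have $G\cong\prod_{i\neq k}GL_{v_i}$, so the pair $(G,N)$ is a product. Hence so is $X$, by \cite[\S3(vii)]{bfn}, and $\ff$ is the direct sum of the two symmetry algebras. Now apply Lemma~\ref{lem:dense}.
\end{proof}

We end this section by removing loops. Form a quiver $(Q',v')$ as follows. Replace each vertex $i$ with $g_i\geq1$ by $v_i$ vertices of dimension $1$, which we call \emph{twins}. Join each of them to the rest of the quiver as $i$ was joined, and join any two of them by $g_i-1$ arrows in each direction. Let $\fS=\prod_{g_i\geq1}\fS_{v_i}$. The next lemma is known in physics as discrete gauging \cite{hz,bhm}; compare also \cite[\S6]{bfn}.

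\begin{lem}\label{lem:loops}
The quiver $(Q',v')$ is good, and $X(Q,v)=X(Q',v')/\fS$.
\end{lem}
\begin{proof}
The two quivers have the same $\ft$, $\Lambda$ and $\Delta$, and their Weyl groups are related by $W=W'\times\fS$. They also have the same functions $\varphi_S$, since one loop at $i$ cancels the denominator at $i$ in \eqref{eqn:mono}. So each dressed operator for $Q$ is a sum of dressed operators for $Q'$, and $\C[X(Q,v)]\subset\C[X(Q',v')]^\fS$. The group $\fS$ permutes the classes $[\cR_\lambda]$ for $Q'$. By (C2), both rings therefore have the Hilbert series of $\bigoplus_{\lambda\in\Lambda/W}\C[\ft]^{W_\lambda}[\cR_\lambda]$.
\end{proof}

\section{Reduction to root calculations}
\label{sect:reduce}

\begin{defn}
A nonzero vector $\beta\in\N^I$ is \emph{cohesive} if $(\sigma,\beta-\sigma)<0$ whenever $0<\sigma<\beta$.
\end{defn}

Each $\alpha_i$ is cohesive. So is a positive root $\beta$ of a Dynkin subdiagram, and so is a positive real root $\beta$ of an affine subdiagram that lies below the minimal imaginary root. Indeed, in these two cases $(\beta,\beta)=2$, whereas $(\sigma,\sigma)\geq2$ and $(\beta-\sigma,\beta-\sigma)\geq2$.

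\begin{prop}\label{prop:cond}
If $X$ is a nilpotent cover, then the following hold.
\begin{enumerate}
\item[(R1)] The set $R\cup\{v\}$ spans $\Q^I$.
\item[(R2)] If $v_i\geq2$, there is $\gamma\in R$ with $0<\gamma_i<v_i$.
\item[(R3)] Let $c\in R$, and suppose that $v-2c=\beta_1+\cdots+\beta_m$, where $m\geq0$ and each $\beta_k$ is cohesive. Then some sum $\sigma$ of a subfamily of the $\beta_k$ satisfies $\sigma\in R$ and $(c,\sigma)=-1$. In particular, $v\neq2c$.
\end{enumerate}
\end{prop}
\begin{proof}
If (R1) fails, a nonzero element of $\fz$ is central in $\ff$. If (R2) fails, then $\sum_{a<b}(w_{i,a}-w_{i,b})^2$ commutes with $\ff$, by \eqref{eqn:mono} and \eqref{eqn:f}. Both contradict Lemma~\ref{lem:dense}.

For (R3), we first construct a nilpotent element. Choose a partition $E=E_+\sqcup E_-\sqcup E_1\sqcup\cdots\sqcup E_m$ with $\dim E_\pm=c$ and $\dim E_k=\beta_k$. Choose distinct complex numbers $z_e$ ($e\in E$) and $z_k$ ($1\leq k\leq m$), and put
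\[
L_k(\sigma)=\frac12\sum_{i\to j}(\sigma_j\beta_{k,i}-\sigma_i\beta_{k,j}).
\]
For $\tau>0$ and small $\varepsilon>0$, define a point of $\ft^\circ\times T^\vee$ by
\begin{align*}
w_e&=z_e,&u_e&=\tau^{\pm1}&&\text{if }e\in E_\pm,\\
w_e&=z_k+\varepsilon z_e,&u_e&=\varepsilon^{L_k(\alpha_i)}&&\text{if }e=(i,a)\in E_k.
\end{align*}
We have $\prod u_e=1$ because $L_k(\beta_k)=0$.

Let $S\subset E$ and $\sigma_k=\dim(S\cap E_k)$. By \eqref{eqn:mono}, the order of $\varphi_S$ in $\varepsilon$ is
\begin{multline*}
\sum_k\Big(\sum_{i\to j}\sigma_{k,i}(\beta_{k,j}-\sigma_{k,j})-\sum_i\sigma_{k,i}(\beta_{k,i}-\sigma_{k,i})\Big)\\
=\sum_k\Big(-\tfrac12(\sigma_k,\beta_k-\sigma_k)-L_k(\sigma_k)\Big).
\end{multline*}
So $\varphi_Su^S$ has order $-\frac12\sum_k(\sigma_k,\beta_k-\sigma_k)$. As $\varepsilon\to0$, it tends to $0$ unless each $S\cap E_k$ is empty or all of $E_k$. In the latter case it tends to a nonzero multiple of $\tau^{|S\cap E_+|-|S\cap E_-|}$.

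Now take the value of $\mu$ at our point, let $\varepsilon\to0$, divide by $\tau^{|c|}$, and let $\tau\to\infty$. The limit $\xi\in\ff^*$ is nilpotent, since the nilpotent cone is closed and conical. It vanishes on $\fz$. It also vanishes on $M_\gamma$ unless $\gamma$ belongs to
\[
\Psi=R\cap\Big\{c+\beta(J)\ \Big|\ J\subset\{1,\dots,m\}\Big\},\qquad\beta(J)=\sum_{k\in J}\beta_k.
\]
Only $S=E_+$ contributes to $\xi(M_c)$, and only $S=E\smallsetminus E_-$ contributes to $\xi(M_{v-c})$, so both values are nonzero. Let $x\in\ff$ be the nilpotent element that corresponds to $\xi$ under the Killing form.

Next we identify a Cartan subalgebra. Suppose that $\gamma\in R$ is proportional to $v$. Write $v=dv_0$ and $\gamma=kv_0$ with $v_0$ primitive. Then $2=-k(d-k)(v_0,v_0)$. As the form is even, $\gamma=v/2$. So if $v/2\in R$, the centralizer of $\fz$ is $\fz\oplus\C M_{v/2}$. This is reductive and abelian, hence a Cartan subalgebra. The construction above with $c=v/2$ and $m=0$ gives a nonzero nilpotent element in it, which is absurd. Therefore $v/2\notin R$, the subalgebra $\fz$ is a Cartan subalgebra, and the $M_\gamma$ are the root vectors. The root vector opposite to $M_\gamma$ is $M_{v-\gamma}$.

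Since $\Psi$ is stable under $\gamma\mapsto v-\gamma$, we can write $x=aM_c+bM_{v-c}+x'$, where $ab\neq0$ and $x'$ is a combination of the other $M_\gamma$ with $\gamma\in\Psi$. Suppose that $x'$ commutes with $M_c$ and $M_{v-c}$. Then $\ad x$ preserves the copy of $\fsl_2$ that they generate, and acts on it as the nonzero semisimple element $aM_c+bM_{v-c}$ does. This is impossible.

So there is $\gamma=c+\beta(J)\in\Psi\smallsetminus\{c,v-c\}$ such that $M_\gamma$ fails to commute with $M_{v-c}$ or with $M_c$. Let $J'$ be the complement of $J$. In $\Z^I/\Z v$, the two brackets have degrees $\beta(J)$ and $-\beta(J')$ respectively. By \eqref{eqn:f}, one of $\beta(J)$ and $\beta(J')$ lies in $R$; call it $\sigma$. Then $c+\sigma$ is $\gamma$ or $v-\gamma$, so it lies in $R$, and \eqref{eqn:add} gives $(c,\sigma)=-1$.
\end{proof}

The collision of eigenvalues used here is related to the `fission' of quivers in \cite{bsz}. The following statement, proved in Sections~\ref{sect:real} and~\ref{sect:isotropic}, is purely combinatorial.

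\begin{prop}\label{prop:class}
Let $(Q,v)$ be good and indecomposable, with no loops and at least two vertices. If \textup{(R1)--(R3)} hold, then $(Q,v)$ is of type \textup{(a)} or \textup{(d)} in Theorem~\ref{thm:main}.
\end{prop}

Before deducing Theorem~\ref{thm:main}, we deal with quiver (d).

\begin{lem}\label{lem:sporadic}
Quiver \textup{(d)} is good, its symmetry algebra is $\fso_7$, and its moment map is the normalization of the closure of the orbit $[3^2\,1]$.
\end{lem}
\begin{proof}
Number the vertices $1,2,3,4$ from left to right, and orient all arrows to the right. The first three vertices form a diagram $K$ of type $A_3$. If $\gamma_4=0$, then $D(\gamma)=(\gamma,\gamma)$. If $\gamma_4=1$, then \eqref{eqn:split} gives $D(\gamma)=1+\|2\varpi_3-\gamma_K\|^2$, and $2\varpi_3$ lies in the coset of $\varpi_2$. So the quiver is good. The set $R$ consists of the six positive roots of $K$, their complements, and six vectors with $\gamma_4=1$. Accordingly, $\ff=\fk\oplus V$, where $\dim\fk=15$ and $V$ is spanned by the last six operators. The parity of $\gamma_4$ shows that $\{\fk,\fk\}\subset\fk$, $\{\fk,V\}\subset V$ and $\{V,V\}\subset\fk$.

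Normalize the coordinates so that $w_{4,1}=x=-w_{4,2}$. For $k=1,2,3$, the expressions \eqref{eqn:mono} for $M_{\alpha_k}$ and $M_{v-\alpha_k}$ are, up to signs, the classical limits of the Gelfand--Tsetlin formulas \cite[\S2]{molev} with top row $(x,x,-x,-x)$. Thus $\fk\cong\fsl_4$. Moreover, if $M:X\to\fsl_4$ is the moment map, then the upper left $k\times k$ corner of $M$ has eigenvalues $w_{k,1},\dots,w_{k,k}$ for $k\leq3$, and $M$ itself has eigenvalues $x,x,-x,-x$. In particular, $\C[\ft]^W$ lies in the algebra generated by $\fk$. Comparing weights, we see that $V\cong\bigwedge^2\C^4$.

The coweights $1_S$ with $\dim S\in R$ generate $\Lambda$. This has two consequences. First, an $\ff$-invariant function commutes with $\C[\ft]^W$, hence with all of $\ft^*$, so it depends only on $w$. As it commutes with each $M_\gamma$, its derivatives in the directions $1_S$ vanish. Hence $\C[X]^\ff=\C$.

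Second, let $L\subset\C(X)$ be the field generated by $\ff$. It is closed under the bracket and contains $\C(\ft)^W$, so the extension $L(\ft^*)$ has degree at most $|W|$ and is also closed under the bracket. The terms $\varphi_Su^S$ of $M_\gamma$ are eigenvectors for $\ft^*$ with distinct eigenvalues, so they lie in $L(\ft^*)$. Therefore $L(\ft^*)=\C(\ft\times T^\vee)$, and by (C3) we have $L=\C(X)$. That is, $\mu$ is birational onto its image.

We claim that $\{V,V\}\neq0$. Let $s:X\to V^*\cong V$ be the second component of $\mu$, and let $q$ be the invariant quadratic form on $V$. If $\{V,V\}=0$, then $q(s)$ is $\ff$-invariant, so it vanishes. On $\ft^\circ\times T^\vee$, write $s=s_++s_-$, where $s_+$ collects the terms with $(4,1)\in S$ and $s_-$ those with $(4,2)\in S$. Both are nonzero, and $\{x,s_\pm\}=\pm\frac12s_\pm$. Now $\tr M^2=4x^2$, the bracket $\{\tr M^2,s\}$ is a nonzero constant times $M\cdot s$, and the entries of $M$ commute with $x$. So at a general point, $s_+$ and $s_-$ are eigenvectors of $M$ with opposite nonzero eigenvalues. The eigenvalues of $M$ on $V$ are $2x,-2x,0,0,0,0$. The eigenlines for $\pm2x$ are isotropic and pair nontrivially, so $q(s)\neq0$. This proves the claim.

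Since $\bigwedge^2V\cong\fk$ is irreducible, the bracket on $V$ is unique up to a scalar, and so $\ff\cong\fso_7$. The closure of $\mu(X)$ is an irreducible invariant subvariety of the nilpotent cone, of dimension $14$. The only nilpotent orbit of that dimension is $[3^2\,1]$. As $\mu$ is birational onto its image, $X$ has a dense orbit, and the proof of Lemma~\ref{lem:dense} shows that $X$ is the normalization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} For $Q(\lambda)$, we have $D(\gamma)=(\gamma,\gamma)$ when $\gamma_\infty=0$. So the quiver is good, and $R$ consists of the positive roots and their complements. Let $\fg$ be the simple Lie algebra of the Dynkin diagram. By \cite[Theorem~3.10 and Appendix~B]{bfn2} and \cite{kwwy}, we have $\ff=\fg$, and up to a diagram automorphism $X$ is the intersection of the affine Schubert variety $\overline{\Gr_\lambda}$ with the opposite cell $\Gr_0^-$. The moment map sends a loop $1+xt^{-1}+\cdots$ to $x$. By \cite[Theorem~1.2]{ah}, the group of $\fg$ has finitely many orbits on $\Gr_\lambda\cap\Gr_0^-$ when $\lambda$ is small. Now apply Lemma~\ref{lem:dense}.

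In case (b) or (c), $(Q',v')$ is $Q(\theta)$ for $\fg'=\fso_{2n+2}$ or $\fso_8$, with $\fS=\fS_2$ or $\fS_3$. Its Coulomb branch is the closure of the minimal orbit of $\fg'$. We may take $\infty$ to be a vertex fixed by $\fS$. Then $\fS$ permutes the operators $M_{\alpha_k}$ and $M_{v'-\alpha_k}$, so it acts on $\fg'$ by diagram automorphisms. By Lemma~\ref{lem:loops}, $\ff=(\fg')^\fS$ is $\fso_{2n+1}$ or $G_2$. According to \cite[\S2, cases (2) and (9)]{bk}, the minimal orbit of $\fg'$ contains a dense open subset that covers $[3\,1^{2n-2}]$ or $G_2(a_1)$, with degree $2$ or $6$ respectively. This degree is $|\fS|$, so the assertion follows. Case (d) is Lemma~\ref{lem:sporadic}.

\emph{Necessity.} Let $X$ be a nilpotent cover. If $Q$ has no loops, we apply Propositions~\ref{prop:cond} and~\ref{prop:class}. Suppose that $Q$ has loops. By Lemmas~\ref{lem:dense} and~\ref{lem:loops}, $X(Q',v')$ is a nilpotent cover. Removing a twin does not disconnect $Q'$. Hence $Q'$ is indecomposable, unless $Q$ consists of a vertex $k$ of dimension $1$ and a vertex $i$ with one loop. In that exceptional case, Lemma~\ref{lem:blocks} and the loop-free case give $a_{ik}=2$. Then $c=\alpha_i$ lies in $R$ and pairs evenly with all of $\Z^I$, contrary to (R3).

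So $Q'$ is of type (a) or (d). It contains twins, which are vertices of dimension $1$ having the same neighbours and joined by an even number of edges. Quiver (d) has only one vertex of dimension $1$, so $Q'=Q(\lambda)$.

Suppose first that $\lambda=\theta$, so that $Q'$ is an affine diagram. The possible sets of twins are the two vertices of $A_1^{(1)}$, opposite vertices of $A_3^{(1)}$, and leaves of $D_n^{(1)}$ with a common neighbour. If every vertex of dimension $1$ is a twin, then $v$ is divisible by $2$ and $(v,v)=-8$. Thus $v/2\in R$, contrary to (R3). The remaining possibilities are a single pair of twins in $A_3^{(1)}$ or $D_n^{(1)}$, and three twins in $D_4^{(1)}$. These give (b) and (c).

Now suppose that $\lambda\neq\theta$. Then $\infty$ is the only vertex with $(\alpha_k,v')\neq0$, so it is not a twin. The twins must therefore be the two spin vertices of a diagram of type $D_n$, where $n\geq3$ and $D_3=A_3$. Since they have dimension $1$, we get $\lambda=2\varpi_1$. Then $Q$ is a chain of vertices of dimension $2$, with a loop at one end and a double edge to $\infty$ at the other. So $v=2c+\alpha_\infty$, where $(c,c)=0$ and $(c,\alpha_\infty)=-2$. Thus $c\in R$, and (R3) fails again.
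\end{proof}

\section{The real case}
\label{sect:real}

In this section and the next, $(Q,v)$ satisfies the hypotheses of Proposition~\ref{prop:class}. We have $(\alpha_i,v)=2-D(\alpha_i)\leq0$ for all $i$. As in \cite{gw}, call $i$ \emph{balanced} if $(\alpha_i,v)=0$. Let $B$ be the set of balanced vertices, and $U$ its complement.

If $B=I$, then $Q$ is affine and $v$ is a multiple of its minimal imaginary root $\delta$, by \cite[Theorem~4.3]{kac}. Since $D(\delta)=0$, goodness forces $v=\delta$, and the quiver is $Q(\theta)$. So we assume that $U\neq\varnothing$. By the same theorem, each component of $B$ is then a Dynkin diagram. The elements of $R$ that vanish on $U$ are positive roots of $B$.

Call $c\in R$ \emph{doubled} if $2c\leq v$. In that case $2c\neq v$ by (R3), so $2\leq D(2c)=8+2(c,v)$. The number $(c,v)=(c,c)-2$ is even and nonpositive. Hence either
\[
(c,v)=0,\ (c,c)=2\qquad\text{or}\qquad(c,v)=-2,\ (c,c)=0.
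\]
We call $c$ \emph{real} or \emph{isotropic} accordingly. In this section we assume that every doubled element is real.

\begin{lem}\label{lem:dimone}
Every vertex in $U$ has dimension $1$.
\end{lem}
\begin{proof}
If $v_i\geq2$, choose $\gamma$ as in (R2). By Lemma~\ref{lem:uncross}, $c=\gamma\wedge(v-\gamma)$ lies in $R$. It is doubled, so $(c,v)=0$. Since $c_i>0$, the vertex $i$ is balanced.
\end{proof}

We will show that $U$ is a single vertex. For this we need a fact about weights.

\begin{lem}\label{lem:weights}
Let $\lambda,\lambda'$ be nonzero dominant weights of a connected Dynkin diagram $K$, neither of them minuscule, with $\lambda+\lambda'\in\Z K$. Let $\omega$ be the dominant weight of minimal norm in $\lambda+\Z K$, and suppose that $b=(\lambda,\lambda')+\|\omega\|^2\leq2$. Then either $\lambda,\lambda'\in\Z K$ or $\lambda+\lambda'=2\theta$. In both cases $\lambda+\lambda'\geq2\theta$.
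\end{lem}
\begin{proof}
If $\omega=0$, both weights lie in $\Z K$ and are at least $\theta$. Otherwise, write $\omega=\varpi_i$, $\lambda=\varpi_i+\sigma$ and $\lambda'=\varpi_{i'}+\sigma'$, where $\varpi_{i'}=-w_0\varpi_i$ and $\sigma,\sigma'>0$. With $k=(\varpi_i,\varpi_i+\varpi_{i'})$, we have
\begin{equation}\label{eqn:b}
b=(\sigma,\lambda')+\sigma'_i+k=(\sigma',\lambda)+\sigma_{i'}+k,
\end{equation}
and all terms are nonnegative. Because $\lambda$ is dominant, $i$ is the only vertex outside $\supp\sigma$ that can be adjacent to it. So $\supp\sigma$ is either $K$ or a union of components of $K\smallsetminus\{i\}$. The same holds for $\sigma'$ and $i'$.

In types $D$ and $E$, we have $k\geq2$ and $K\smallsetminus\{i\}$ is connected. By \eqref{eqn:b}, $(\sigma,\lambda')=\sigma'_i=\sigma_{i'}=0$. It follows that $i'=i$ and that $\lambda'$ is a multiple of $\varpi_i$. Then $\sigma'$ is a positive multiple of $\varpi_i$, contradicting $\sigma'_i=0$.

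In type $A_n$, we may assume that $i\leq i'=n+1-i$, and then $k=i\leq2$. Suppose that $i=2$. Then $\sigma_{n-1}=\sigma'_2=(\sigma,\lambda')=0$, and dominance at the vertex $2$ gives $\sigma_1+\sigma_3\leq1$. If $n>3$, we get $\sigma=\alpha_1$, and symmetrically $\sigma'=\alpha_n$. If $n=3$, then $\sigma$ and $\sigma'$ are orthogonal elements of $\{\alpha_1,\alpha_3\}$. Either way,
\[
\lambda+\lambda'=\varpi_2+\varpi_{n-1}+\alpha_1+\alpha_n=2\theta.
\]

Suppose that $i=1$. If $n=1$, then $(\sigma,\lambda')\geq3$, which is impossible. If $n\geq2$, then $\supp\sigma'$ contains $1$, so $\sigma'_1=1$ and $(\sigma,\lambda')=0$. Since $\supp\sigma$ contains $2,\dots,n$, we have $\lambda'=a\varpi_1$ for some integer $a$. The equation $1=\sigma'_1=(an-1)/(n+1)$ forces $a=n=2$. By symmetry $\lambda=2\varpi_2$, and again $\lambda+\lambda'=2\theta$.
\end{proof}

Suppose that $\gamma\in R$ is not constant on $U$, and put $J=\{u\in U\mid\gamma_u=1\}$. For a component $K$ of $B$, let $\lambda_K$ and $\lambda'_K$ be the weights $\bar y$ on $K$ defined by $y=\sum_{u\in J}\alpha_u$ and $y=\sum_{u\in U\smallsetminus J}\alpha_u$ respectively. Since $K$ is balanced, $v_K=\lambda_K+\lambda'_K$. Let $e$ be the number of edges from $J$ to $U\smallsetminus J$. By \eqref{eqn:split},
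\begin{equation}\label{eqn:cut}
2=D(\gamma)=e+\sum_Kb_K,\qquad b_K=(\lambda_K,\lambda'_K)+\|\lambda_K-\gamma_K\|^2\in\N.
\end{equation}
If $\omega$ is the dominant weight of minimal norm in $\lambda_K+\Z K$, then $0\leq\lambda_K-\omega\leq v_K$, so we may substitute $\lambda_K-\omega$ for $\gamma_K$. Goodness therefore shows that
\begin{equation}\label{eqn:minnorm}
\lambda_K-\gamma_K\text{ has minimal norm in }\lambda_K+\Z K.
\end{equation}
Say that $K$ is \emph{crossed} by $\gamma$ if $\lambda_K$ and $\lambda'_K$ are both nonzero. In that case $b_K\geq1$.

\begin{lem}\label{lem:crossed}
If $K$ is crossed, then one of the following holds.
\begin{enumerate}
\item All vertices of $K$ have dimension $1$, and $\lambda_K,\lambda'_K$ are both minuscule.
\item Neither $\lambda_K$ nor $\lambda'_K$ is minuscule, and they satisfy the conclusion of Lemma~\ref{lem:weights}.
\end{enumerate}
\end{lem}
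\begin{proof}
If neither weight is minuscule, Lemma~\ref{lem:weights} applies, by \eqref{eqn:cut} and \eqref{eqn:minnorm}. Otherwise, replacing $\gamma$ by $v-\gamma$ if necessary, we may assume that $\lambda'_K=\varpi_i$ is minuscule. Then $K$ is joined to $U\smallsetminus J$ by a single edge, from $i$ to some vertex $u$. By \eqref{eqn:minnorm}, $b_K=(\lambda_K+\lambda'_K,\lambda'_K)=v_i$.

Suppose that $v_i=2$. By \eqref{eqn:cut}, $e=0$ and no other component is crossed. So removing the edge from $i$ to $u$ disconnects $Q$. As $Q$ is indecomposable and $v_u=1$, the vertex $u$ is a leaf. But then $u$ is balanced, a contradiction.

So $v_i=1$. A balanced vertex of dimension $1$ that has one simple edge to a vertex of dimension $1$ has exactly one further edge, which also leads to a vertex of dimension $1$. Starting from $i$, we find that $K$ is a path of such vertices, attached to $U$ by one edge at each end. This is case (1).
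\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class} in the real case]
We first make an observation. Let $\theta$ be the highest root of a component $K$ of $B$, and suppose that $2\theta\leq v$. Applying (R3) with $c=\theta$, and with the $\beta_k$ all of the form $\alpha_i$, we obtain
\begin{equation}\label{eqn:sigma}
\sigma\in R\quad\text{with}\quad\sigma\leq v-2\theta\quad\text{and}\quad(\theta,\sigma)=-1.
\end{equation}
This $\sigma$ is not constant on $U$. For if it vanished on $U$, it would be a positive root of $B$ that pairs negatively with $\theta$. If it were $1$ on $U$, then $v-\sigma$ would be a root of $B$ with $v-\sigma\geq2\theta$.

Suppose that $|U|\geq2$. By (R1), any two vertices of $U$ are separated by some element of $R$. Choose $\gamma\in R$, not constant on $U$, for which $J$ is minimal. We claim that $J$ is a single vertex. If not, take distinct $u,u'\in J$ and take $u''\in U\smallsetminus J$. Choose $\gamma'\in R$ separating $u$ and $u'$. After replacing $\gamma'$ by $v-\gamma'$ if necessary, we have $\gamma'_{u''}=0$. By Lemma~\ref{lem:uncross}, $\gamma\wedge\gamma'\in R$, and this contradicts minimality.

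So $J=\{u\}$. Since $D(\alpha_u)>2$, comparison with \eqref{eqn:cut} shows that for some $K$ the weight $\lambda_K$ is not of minimal norm in its coset. It is thus neither zero nor minuscule. Also $\lambda'_K\neq0$, as otherwise removing $u$ would disconnect $Q$. By Lemma~\ref{lem:crossed}, $v_K\geq2\theta$.

Take $\sigma$ as in \eqref{eqn:sigma}, and let $\kappa,\kappa'$ be the weights on $K$ attached to $\sigma$ in the way that $\lambda_K,\lambda'_K$ are attached to $\gamma$. We have $(\theta,\kappa-\sigma_K)=-(\theta,\sigma)\neq0$. By \eqref{eqn:minnorm}, $\kappa\notin\Z K$. Hence $\kappa'\notin\Z K$, and $K$ is crossed by $\sigma$. Case (1) of Lemma~\ref{lem:crossed} is excluded by $v_K\geq2\theta$. So $\kappa$ is not minuscule, and $v_K=2\theta$. Now \eqref{eqn:sigma} gives $\sigma_K=0$, and \eqref{eqn:minnorm} says that $\kappa$ has minimal norm. This is a contradiction.

We conclude that $U=\{\infty\}$. By indecomposability $B$ is connected, so the quiver is $Q(\lambda)$ with $\lambda=v_B$. Every vector is constant on $U$, so the initial observation shows that $\lambda\not\geq2\theta$.
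\end{proof}

\section{The isotropic case}
\label{sect:isotropic}

We keep the notation of Section~\ref{sect:real}, but now assume that there is an isotropic doubled element. Let $\delta$ be a minimal one. Put $H=\supp\delta$ and $Y=I\smallsetminus H$.

\begin{lem}
The diagram $H$ is affine, and $\delta$ is its minimal imaginary root.
\end{lem}
\begin{proof}
For $i\in H$ we have
\[
2\leq D(\delta-\alpha_i)=4-2(\delta,\alpha_i)+(\alpha_i,v).
\]
If $(\delta,\alpha_i)>0$, then $i$ is balanced and $\delta-\alpha_i$ is a smaller isotropic doubled element. So $(\delta,\alpha_i)\leq0$ for all $i\in H$, and equality holds because $(\delta,\delta)=0$. As $H$ is connected, it is affine, and $\delta=k\delta_0$ with $\delta_0$ the minimal imaginary root. Finally, $D(\delta_0)=2/k$, so $k=1$.
\end{proof}

Define the \emph{level} of $\gamma$ by
\[
\ell(\gamma)=-(\delta,\gamma)=\sum_{i\in H,\ j\in Y}\delta_ia_{ij}\gamma_j.
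\]
Then $\ell(v)=2$, so elements of $R$ have level $0$, $1$ or $2$. By (R3) with $c=\delta$, some element of $R$ has level $1$.

\begin{lem}\label{lem:level}
The diagram $H$ contains exactly one unbalanced vertex $p$, and $v_p=n\delta_p$ for some integer $n\geq2$. If $\gamma\in R$ has level $0$, then $\gamma=\delta$ or $\gamma_p=0$. If $\gamma\in R$ has level $1$, then $\gamma=k\delta+\gamma'$ with $k\geq0$, $\gamma'\in R$ and $\gamma'_p=0$.
\end{lem}
\begin{proof}
Let $P=H\cap U$. It is nonempty because $(\delta,v)\neq0$. An element $\gamma<\delta$ of $R$ has $(\gamma,\gamma)\geq2$, so $(\gamma,v)=0$ and $\gamma$ vanishes on $P$.

Now let $\gamma\in R$ be arbitrary. Since $2\delta\leq v$, we have $\gamma\vee\delta\neq v$. By Lemma~\ref{lem:uncross}, $\gamma\wedge\delta\in R\cup\{0\}$. Hence either $\gamma$ vanishes on $P$, or $\gamma\geq\delta$. In the second case $D(\gamma-\delta)=2\ell(\gamma)$. So $\gamma=\delta$ if $\ell(\gamma)=0$, and $\gamma-\delta\in R$ if $\ell(\gamma)=1$. By induction, an element of level $1$ is a multiple of $\delta$ plus an element of $R$ vanishing on $P$.

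The vector $v$ is a sum of two elements of $R$ of level $1$, so $v_P=n\delta_P$ for an integer $n$, and $n\geq2$. The elements of level $2$ are the complements of those of level $0$. Thus every element of $R\cup\{v\}$ restricts on $P$ to a multiple of $\delta_P$. By (R1), $|P|=1$.
\end{proof}

Put $H'=H\smallsetminus\{p\}$. It is a nonempty union of Dynkin diagrams, and its vertices are balanced. Recall that the highest root of each component of $H'$ lies below $\delta$.

\begin{lem}\label{lem:adjacent}
Every component of $H'$ is adjacent to $Y$.
\end{lem}
\begin{proof}
Suppose that a component $K$ is not, so that its only neighbour is $p$. Its highest root $\theta$ is a doubled element of $R$. Let $\gamma\in R$ have level at most $1$. By Lemma~\ref{lem:level} and the connectedness of supports, $\gamma$ is either a positive root of $K$ or orthogonal to $K$.

By (R3), there is $\sigma\in R$ with $\sigma\leq v-2\theta$ and $(\theta,\sigma)=-1$. Then $(\theta,v-\sigma)=1$. One of $\sigma$ and $v-\sigma$ has level at most $1$, so it is a positive root of $K$. This is impossible for $\sigma$ because $(\theta,\sigma)<0$, and for $v-\sigma$ because $v-\sigma\geq2\theta$.
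\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class} in the isotropic case]
By Lemma~\ref{lem:level}, there is $\sigma\in R$ of level $1$ with $\sigma_p=0$. Put $y=\sigma_Y$, $y'=v_Y-y$ and $\eta=v_H-n\delta$. The vector $\eta$ is supported on $H'$. Since $H'$ is balanced, $\eta=\bar y+\bar y'$, where the weights are taken on $H'$. By Lemma~\ref{lem:adjacent}, $\eta\neq0$.

As $\ell(y)=1$, there is a single edge from $\supp y$ to $H$, and it ends at a vertex $i$ with $\delta_i=1$. So $\bar y$ is $0$ if $i=p$, and otherwise it is the minuscule weight $\varpi_i$. The same applies to $y'$. Their sum $\eta$ is a nonzero element of the root lattice, so both are nonzero. Thus $\bar y=\varpi_i$, and $\eta_i=(\bar y,\eta)$ is a positive integer. By \eqref{eqn:split},
\begin{equation}\label{eqn:level-one}
2=D(\sigma)=n-(y,y')+(\bar y,\bar y')+\|\bar y-\sigma_{H'}\|^2\geq n+\eta_i-(y,y').
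\end{equation}
In particular, $(y,y')>0$.

Let $\rho=y\wedge y'$. Lemma~\ref{lem:uncross} with $v'=v_Y$ gives $-(\rho,v_Y-\rho)\leq-(y,y')<0$. If $\rho$ vanished at all neighbours of $H$, the left side would equal $D(\rho)\geq0$. So $y_j,y'_j\geq1$ for some neighbour $j$ of $H$. Since $\ell(v)=2$, it follows that $v_j=2$, and that the only edge between $H$ and $Y$ joins $i$ to $j$. Hence $H'$ is connected, $\eta=2\varpi_i$, and $\eta_i=2\|\varpi_i\|^2$.

Write $y=\alpha_j+y_0$ and $y'=\alpha_j+y'_0$. Expanding, we find that $-(y,y')=d-2$, where $d=\frac12(D(y_0)+D(y'_0))$. So \eqref{eqn:level-one} becomes
\begin{equation}\label{eqn:four}
n+\eta_i+d\leq4.
\end{equation}
By goodness, $d=0$ only if $Y=\{j\}$. If $d=1$, then one of $y_0,y'_0$ is zero and $D(v_{Y\smallsetminus\{j\}})=2$. This means that $j$ has just one further edge, leading to a vertex of dimension $1$. By indecomposability, that vertex is a leaf. There are two cases to consider.

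\emph{Case $\eta_i=1$.} Then $\|\varpi_i\|^2=\frac12$, so $H'=\{i\}$. Thus $H$ consists of a double edge between $i$ and $p$, with $v_i=n+1$ and $v_p=n$. By \eqref{eqn:four}, $(n,d)$ is $(2,0)$, $(3,0)$ or $(2,1)$.

If $(n,d)=(2,0)$, then $(\alpha_j,v)=1$, contradicting goodness. If $(n,d)=(3,0)$, then $(v_j,v_i,v_p)=(2,4,3)$. The vector $c=\alpha_j+2\alpha_i+\alpha_p$ lies in $R$, and we have $v-2c=\alpha_p$ and $(c,\alpha_p)=-2$. This contradicts (R3). If $(n,d)=(2,1)$, we obtain quiver (d).

\emph{Case $\eta_i=2$.} Then $n=2$ and $Y=\{j\}$. The minuscule weight $\varpi_i$ has norm $1$, so $H'$ is of type $D_m$ for some $m\geq3$, and (up to triality) $\varpi_i$ is the highest weight of the vector representation. Hence $H'\cup\{j\}$ is of type $D_{m+1}$. Choose the usual orthonormal coordinates $e_0,\dots,e_m$, with $\alpha_j=e_0-e_1$, $\alpha_i=e_1-e_2$ and $\varpi_i=e_1$. Then
\[
v=2\delta+\eta+2\alpha_j=2\delta+2e_0.
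\]
Let $c=e_1+e_2$ be the highest root of $H'$, which belongs to $R$. We have
\[
v-2c=(\delta-c)+(\delta-c)+(e_0+e_3)+(e_0-e_3).
\]
All four summands are cohesive, and their pairings with $c$ are $-2,-2,0,0$. No subfamily has a sum whose pairing with $c$ is $-1$. This contradicts (R3), and completes the proof.
\end{proof}

\section{Consequences}
\label{sect:conseq}

\subsection{The list of orbits}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
A quiver that realizes an orbit has a Coulomb branch that is a nilpotent cover. It is indecomposable by Lemma~\ref{lem:blocks}, since $\ff$ is simple. So it appears in Theorem~\ref{thm:main}. Quivers (b), (c) and (d) give the entries of Table~\ref{tab:orbits} in types $B$ and $G_2$.

For $Q(\lambda)$ with $\lambda$ small, we use \cite[Proposition~3.2]{ah}. It states that the image of $\Gr_\lambda\cap\Gr_0^-$ under $\mu$ consists of one or two nilpotent orbits. In the first case $\mu$ is birational onto its image, and in the second it has degree $2$ over the larger orbit. The images are tabulated for every small $\lambda$ in \cite[\S\S4, 5]{ah}. They give the entries in types $A$, $D$ and $E$, in both columns.
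\end{proof}

In type $E$, the requirement $\ff\cong\fg$ in the definition of `realizes' is automatic. Indeed, by \cite[Theorem~2]{bk}, the functions of degree $1$ on a cover of a nonzero nilpotent orbit in $E_6$, $E_7$ or $E_8$ form that Lie algebra and nothing more. Moreover, a quiver with $\C[X]\cong\C[\cO]$ as graded algebras is necessarily good. So for an orbit $\cO\neq0$ of type $E$ that is not in the middle column of Table~\ref{tab:orbits}, the graded Poisson algebra $\C[\cO]$ is not the Coulomb branch algebra of any quiver.

\subsection{Heights}

The \emph{height} of a nilpotent element $e$ is the largest $k$ with $(\ad e)^k\neq0$. In \cite[\S2.2]{hk2} it was observed empirically that a particular quiver, built from the weighted Dynkin diagram, has the orbit closure as its Coulomb branch precisely when the height is $2$. Inspection of Table~\ref{tab:orbits} shows how much can be gained by allowing all quivers.

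\begin{cor}
Let $\cO$ be a nonzero nilpotent orbit in a simple Lie algebra that is not of type $A$.
\begin{enumerate}
\item If $\cO$ is realized by a good quiver, then it has height $2$ or $4$.
\item The realized orbits of height $4$ are $[3^2\,1]$ in $B_3$, $[3^22^{n-3}]$ in $D_n$ for odd $n\geq5$, $A_2+A_1$ and $2A_2$ in $E_6$, and $G_2(a_1)$.
\item In types $E_7$ and $E_8$, the orbit $\cO$ is realized if and only if it has height~$2$.\qed
\end{enumerate}
\end{cor}

\end{document}
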